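\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\link}{lk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ka}{\mathbf{a}}
\newcommand{\kb}{\mathbf{b}}
\newcommand{\kc}{\mathbf{c}}
\newcommand{\kt}{\mathbf{t}}
\newcommand{\kw}{\mathbf{w}}
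\newcommand{\kx}{\mathbf{x}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Cotangent cohomology of monomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=P/I$ be a monomial ring over an arbitrary commutative ring. We identify
every multigraded piece of $\Hom(I,A)$ and of all the modules $T^i_A$, $i\geq2$,
with the cohomology of an explicit pair of finite cell complexes. For
Stanley-Reisner rings we determine, in each characteristic, exactly which
negative exponents occur in the degrees of $T^i$. They grow linearly with $i$ in
characteristic zero and exponentially otherwise.
\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be a commutative ring, $[n]:=\{1,\dots,n\}$, and
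$P:=k[x_1,\dots,x_n]$. An ideal $I\neq P$ generated by monomials yields the
$\Z^n$-graded algebra $A=P/I$. If the monomials are square-free, then $I=I_X$
for a simplicial complex $X$, and $A$ is its Stanley-Reisner ring. The cotangent,
or Andr\'e-Quillen, cohomology
\[
T^i_A=\Ext^i_A(L_{A/k},A)
\]
inherits the grading. We write a degree as $\kc=\ka-\kb$, where
$\ka,\kb\in\N^n$ have disjoint supports $a,b$.

For Stanley-Reisner rings over $\C$ and $i=1,2$, Altmann and Christophersen
\cite[Theorem~9]{AC} showed that $T^i_\kc$ is a relative cohomology group of two
subsets of the cone over $X$, and that it vanishes unless $\kb\in\{0,1\}^n$.

Our main result, Theorem~\ref{main}, gives a formula of this kind for
\emph{every $i$, every monomial ideal, and every ring $k$}. To a degree $\kc$ we
attach two finite posets $\wt\cN_\kc\subseteq\cN_\kc$, built from set partitions
and acted upon by a product $\Sigma$ of symmetric groups. They depend neither on
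$i$ nor on $k$, and
\[
T^i_{A,\kc}\;\simeq\;
H^{i-1}\big(|\cN_\kc|/\Sigma,\;|\wt\cN_\kc|/\Sigma;\;k\big)
\qquad\text{for all } i\geq2 .
\]
For $i=1$ the right hand side is $\Hom(I,A)_\kc$. The $A$-module structure comes
from inclusions of these pairs. Theorem~\ref{SR} is the simpler form that the
result takes for simplicial complexes.

Theorem~\ref{range} is the optimal extension of the vanishing statement. Put
\begin{equation}\label{nu}
\nu_0(m):=2m-1,\qquad
\nu_p(m):=\min_{e\geq0}\big\{(2p-1)e+2\lceil m/p^e\rceil-1\big\}
\quad(p\text{ prime}).
\end{equation}
Over a field of characteristic $p\geq0$, a number $m\geq2$ occurs as an entry of
$\kb$ in the $T^i$ of some Stanley-Reisner ring if and only if
$i\geq\min\{\nu_p(m)+1,\nu_p(m+1)\}$. For $p=0$ this reads $i\geq2m$. There is
also a sharp bound for arbitrary monomial ideals. One example, introduced as
Example~\ref{run}, accompanies the text and eventually provides the extremal
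classes.

The closest earlier work is that of Ilten, Meazzini and Petracci \cite{IMP}, on
Stanley-Reisner rings in characteristic zero. They reduce to the case $\ka=0$,
describe $T^3$ and $T^4$ of flag complexes, and treat all $i$ for some $\kb$ with
entries adding up to at most two. They bound the entries of $\kb$ by $i-1$ for
$i\geq2$, and by $i-2$ for flag complexes and $i\geq3$; the optimal bound is
$\lfloor i/2\rfloor$. They also observe that subsets of the cone over $X$ cannot
suffice for large $i$. For quadratic monomial ideals, $T^1$ and $T^2$ were studied
by Nematbakhsh \cite{Ne}. The idea that strict orbit spaces of partition posets
govern Andr\'e-Quillen homology comes from Arone and Brantner \cite{AB}, who
treat trivial square-zero extensions with coefficients in the ground field. Their
computation, due to Goerss \cite{Go} for $p=2$, is an essential input in
Section~\ref{degrees}. It is not needed for the main theorem.

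Our formula uses one pair of spaces for each degree, and Section~\ref{ex} gives
two obstacles to a closed form. A complex with three vertices already has
$p$-torsion for every prime $p$. In characteristic zero, a generating function
which is rational for coefficients in $k$, by work of Backelin \cite{Ba} and
Berglund \cite{Be}, can be irrational for coefficients in $A$. We do not treat the
cup product.

\section{Cotangent cohomology in terms of partitions}\label{part}

\begin{nota}
We order $\Z^n$ componentwise, write $\kw^+$ for the positive part of $\kw$ and
$|\kb|$ for the sum of the entries of $\kb$, and abbreviate $\kx^\kw\in I$ to
$\kw\in I$. It will be useful to allow more general coefficients. For monomial
ideals $I\subseteq J\neq P$ let
\[
T^i(I,J):=\Ext^i_A(L_{A/P},P/J).
\]
Thus $T^i(I,I)=T^i_A$ for $i\geq2$, and $T^1(I,I)=\Hom_P(I,A)$. The latter
differs from $T^1_A$ only in the degrees with $|\kb|=1$. There, with $b=\{v\}$,
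one has to divide out the derivation $\kx^\ka\,\partial/\partial x_v$. For the
standard properties of the cotangent complex we refer to \cite{Il}.

If a group $\Sigma$ acts on a poset $\cN$, then $|\cN|/\Sigma$ is the ordinary
orbit space of the order complex. It realizes the simplicial set of orbits of
weakly increasing chains. An equivariant monotone self-map $\rho$ of a pair of
posets with $\rho\geq\mathrm{id}$ or $\rho\leq\mathrm{id}$ is homotopic to the
identity on the pair of orbit spaces. In particular, $|\cN|/\Sigma$ is
contractible if $\cN$ has a largest or a smallest element.
\end{nota}

A \emph{coloured set} is a finite set $V$ with a map $\col:V\to[n]$. Its degree
$\deg V\in\N^n$ counts the points of each colour. We set $\kx^V:=\kx^{\deg V}$ and
let $\Sigma_V$ be the group of colour preserving permutations. A \emph{partial
partition} $\pi$ of $V$ is a family of disjoint non-empty subsets, its blocks, and
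$\deg\pi$ is the degree of their union. We write $\pi\leq\pi'$ if each block of
$\pi$ lies in a block of $\pi'$. This defines a poset $\Pi^*(V)$, which contains
the poset $\Pi(V)$ of partitions. Adding the missing points as singletons is a
monotone retraction $\pi\mapsto\hat\pi\geq\pi$ onto $\Pi(V)$. A block $B$ is
\emph{bad} (for $I$) if $\deg B\in I$, and $\pi$ is bad if one of its blocks is.

An \emph{$r$-flag} is a coloured set $V$ with a chain
$\pi_\bullet=(\pi_0\leq\dots\leq\pi_r)$ in $\Pi(V)$. We call it \emph{connected} if
$\pi_r=\{V\}$ and \emph{bad} if $\pi_0$ is bad. Let $P_r$ be the free $k$-module on
the isomorphism classes of $r$-flags. Disjoint union makes it a polynomial ring
whose variables are the connected flags. Omitting and repeating partitions makes
$P_\bullet$ a simplicial algebra, with augmentation $\pi_\bullet\mapsto\kx^V$ to $P$.
The bad flags span a simplicial ideal $I_\bullet$, generated by variables. Set
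\[
A_\bullet:=P_\bullet/I_\bullet
\qquad\text{and}\qquad
K(I):=(I_\bullet/I_\bullet^2)\otimes_{A_\bullet}A .
\]
The algebra $A_\bullet$ is the linearization of the usual bar resolution of a
commutative monoid with zero, cf.\ \cite{AB}.

\begin{lemma}\label{res}
The maps $P_\bullet\to P$ and $A_\bullet\to A$ are resolutions, and
$K(I)[1]\simeq L_{A/P}$ naturally in $I$.
\end{lemma}

\begin{proof}
In degree $\deg V$, the complex $P_\bullet$ consists of the chains on
$|\Pi(V)|/\Sigma_V$, and $I_\bullet$ belongs in the same way to the subposet of
bad partitions. The first poset has a largest element. So has the second if
$\deg V\in I$, and otherwise it is empty. Hence $P_\bullet$, $I_\bullet$,
$A_\bullet$ resolve $P$, $I$, $A$. The map $L_{P/k}\otimes_PA\to L_{A/k}$ is
therefore represented by the surjection
$\Omega_{P_\bullet}\otimes A\to\Omega_{A_\bullet}\otimes A$, whose kernel is
$K(I)$.
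\end{proof}

The $A$-module $K(I)_r$ is free on the bad connected $r$-flags. An arbitrary bad
flag $\pi_\bullet$ on $V$ has the class
\begin{equation}\label{class}
\kx^{V\setminus B}\cdot\pi_\bullet|_B\;\in\;K(I)_r ,
\end{equation}
where $B$ is any block of $\pi_r$ that contains a bad block of $\pi_0$. So each
face of a basis element is a single term, although the Leibniz rule produces sums
in $L_{A/k}$. This is what makes a topological description over $\Z$ possible.

\begin{example}\label{run}
Our running example is $I=(x^dy,x^dz)\subseteq k[x,y,z]$. For $d=1$ it belongs to
the complex $X_0$ consisting of the edge $yz$ and the isolated point $x$. In this
case the $1$-flag $(xy|z\leq xyz)$ has the faces $[xyz]$ and $z\cdot[xy]$, and it
yields one of the obvious relations in $H_0K(I)=I/I^2$.
\end{example}

All these objects come from $\Z$ by base change. Until Theorem~\ref{main} we form
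$P_\bullet$ and $K(I)$ over $\Z$. Let $\Gamma\subseteq\Z^n$ be convex with respect
to the partial order, and assume that no two of its elements differ by an element
of $I$. Then $M_\Gamma:=\bigoplus_{\kw\in\Gamma}\Z\,\kx^{-\kw}$ is an $A$-module, in
which products leaving the given basis are zero. Let
\[
C(I,\Gamma):=\big(K(I)\otimes_AM_\Gamma\big)_0 .
\]
This simplicial abelian group is free on the bad connected flags with degree in
$\Gamma$, and it depends only on $\Gamma\cap\N^n$. By the \emph{obvious map}
between two such groups we mean the one sending a flag to itself if it occurs in
the target, and to zero otherwise. For
$\Gamma_\kc:=\{\kw\mid\kw+\kc\in\N^n\setminus J\}$, the module $M_{\Gamma_\kc}$ is
the graded dual of $(P/J)(\kc)$. So Lemma~\ref{res} gives, over any ring $k$,
\begin{equation}\label{dual}
T^i_\kc(I,J)\simeq H^{i-1}\Hom_\Z\big(C(I,\Gamma_\kc),k\big).
\end{equation}

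We first translate $C(I,\Gamma)$ into posets for finite $\Gamma$. Fix a coloured
set $W$, a vector $\kb\in\N^n$, and a downward closed subset $D$ of
$\{\kw\in\N^n\mid\kw\leq\deg W\}$ with $D\cap(\kb+I)=\emptyset$. Call a coloured
set $B$ \emph{big} if $\deg B\geq\kb$, and put
\[
\cM:=\{\pi\in\Pi^*(W)\mid\pi\text{ is bad},\ \deg\pi\in D\},\quad
\wt\cM:=\{\pi\in\cM\mid\text{no block is big}\}.
\]

\begin{lemma}\label{big}
A big block of $\pi\in\cM$ is the only bad block of $\pi$, and hence also its only
big block.
\end{lemma}

\begin{proof}
If $B$ is big and $B'\neq B$ is bad, then $\deg\pi\geq\kb+\deg B'$, so
$\deg\pi\in\kb+I$.
\end{proof}

Let $R(I,\kb,D)$ be the simplicial group of relative chains of
$(|\cM|/\Sigma_W,|\wt\cM|/\Sigma_W)$. It is free on the orbits of those chains
$\pi_0\leq\dots\leq\pi_r$ for which $\pi_0$ is bad, $\deg\pi_r\in D$, and $\pi_r$
has a big block $B$. Define
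\[
\theta:R(I,\kb,D)\longrightarrow C\big(I,\{\kw\in D\mid\kw\geq\kb\}\big),\qquad
\pi_\bullet\longmapsto\hat\pi_\bullet|_B .
\]
This map is simplicial. Only the last face needs a check. Let $B'$ be a block of
$\pi_{r-1}$ containing a bad block of $\pi_0$. By \eqref{class} and
Lemma~\ref{big}, both composites give the restriction to $B'$ if $B'$ is big, and
zero otherwise. The lemma also shows that $\theta$ is natural: enlarging $I$, $\kb$
and $D$ gives an inclusion of pairs on the left and the obvious map on the right.

\begin{proposition}\label{theta}
The map $\theta$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Both sides turn unions and intersections of sets $D$ into sums and intersections
of subcomplexes. By Mayer-Vietoris and induction on $\#D$, we may assume that $D$
has a largest element $\kw$. We may also assume $\kw\geq\kb$, since otherwise both
sides vanish.

Choose $V\subseteq W$ of degree $\kw$. Every chain in $\cM$ can be moved into $V$,
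uniquely up to $\Sigma_V$, so we may take $W=V$. By Lemma~\ref{big}, a singleton
added to $\pi\in\cM$ is never big. Hence $\pi\mapsto\hat\pi$ preserves $\wt\cM$, and
we may replace $R(I,\kb,D)$ by the subcomplex $R'$ of chains in $\Pi(V)$.

Let $J':=(x_v^{w_v-b_v+1}\mid v\in[n])$. Then $I\subseteq J'$, because
$\kw-\kb\notin I$, and the target of $\theta$ is $(K(I)\otimes_AP/J')_\kw$. Let
$J'_\bullet\subseteq P_\bullet$ be spanned by \emph{all} flags with degree in $J'$.
It contains $I_\bullet$, and $P_\bullet/J'_\bullet$ resolves $P/J'$ by
Lemma~\ref{res}. Tensoring with a termwise free simplicial module preserves
quasi-isomorphisms \cite[I.3.3.2]{Il}. So
\[
I_\bullet/I_\bullet J'_\bullet
=(I_\bullet/I_\bullet^2)\otimes_{A_\bullet}P_\bullet/J'_\bullet
\longrightarrow K(I)\otimes_AP/J'
\]
is a quasi-isomorphism. A bad flag on $V$ lies in $I_rJ'_r$ if and only if some
block $B$ of $\pi_r$ contains a bad block of $\pi_0$ and satisfies
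$\deg(V\setminus B)\in J'$, i.e., is not big. By Lemma~\ref{big}, this means that
$\pi_r$ has no big block. Thus the source is $R'$ in degree $\kw$, and the map is
$\theta$ by \eqref{class}.
\end{proof}

\section{Cotangent cohomology and the geometry of orbit spaces}\label{geom}

The set $\Gamma_\kc$ is usually infinite. We now cut it off, and compensate for this
by inverting variables. For $g\subseteq[n]$, let $I_g$ be the ideal obtained by
setting $x_v=1$, $v\in g$, in the monomial generators of $I$. Let $\kb\setminus g$
arise from $\kb$ by replacing the entries in $g$ with zero.

Fix $I\subseteq J$ and $\kc=\ka-\kb$. Let $d_v\geq0$ be the largest exponent of $x_v$
in a minimal generator of $J$, and choose any coloured set $W$ whose degree $\kt$
satisfies
\begin{equation}\label{t}
t_v\geq d_v-1-c_v\qquad\text{for all }v\in[n].
\end{equation}
Inside the product poset $2^{[n]}\times\Pi^*(W)$ we define
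\begin{align*}
\cN_\kc&:=\{(g,\pi)\mid(\deg\pi+\kc)^+\notin J_g,\text{ and }
\deg B\in I_g\text{ for some }B\in\pi\},\\
\wt\cN_\kc&:=\{(g,\pi)\in\cN_\kc\mid
\deg B\not\geq\kb\setminus g\text{ for all }B\in\pi\}.
\end{align*}
The group $\Sigma_W$ acts on both.

Since $g$ enters both in increasing and in decreasing conditions, we separate its
two roles. Suppose that simplicial abelian groups $\Phi(g,h)$ are given for
$g\subseteq h\subseteq[n]$, covariant in $g$ and contravariant in $h$. We write
$\int\Phi$ for the total complex of the bisimplicial group
\[
(s,r)\longmapsto\bigoplus_{g_0\subseteq\dots\subseteq g_s}\Phi(g_0,g_s)_r .
\]
Natural quasi-isomorphisms between such $\Phi$ induce quasi-isomorphisms on $\int$.
We need two instances. The first is
\[
R(g,h):=R(I_g,\kb\setminus h,D_h),\quad
D_h:=\{\kw\in\N^n\mid\kw\leq\kt,\ (\kw+\kc)^+\notin J_h\}.
\]
Here $D_h$ misses $(\kb\setminus h)+I_g$, since $I_g\subseteq J_h$ and membership in
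$J_h$ depends only on the entries outside $h$. The second is $C(I,\Gamma(g,h))$,
where
\[
\Gamma(g,h):=\left\{\kw\in\Z^n\;\middle|\;
\begin{array}{l}
w_v\leq t_v\text{ for }v\notin g,\quad w_v+c_v\geq0\text{ for }v\notin h,\\
(\kw+\kc)^+\notin J_h
\end{array}\right\}.
\]
The module $M_{\Gamma(g,h)}$ is dual to a truncation of
$(P/J)[x_v^{-1}\mid v\in h](\kc)$. So the obvious maps make $C(I,\Gamma(g,h))$
covariant in $g$ and contravariant in $h$, and they map it compatibly to
$C(I,\Gamma_\kc)$.

\begin{lemma}\label{zigzag}
The complexes $\int R(g,h)$ and $\int C(I,\Gamma(g,h))$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
We have $\Gamma(\emptyset,h)\cap\N^n=\{\kw\in D_h\mid\kw\geq\kb\setminus h\}$. This
gives natural maps
\[
R(g,h)\xrightarrow{\ \theta\ }C(I_g,\Gamma(\emptyset,h))
\xrightarrow{\ \alpha\ }C(I_g,\Gamma(g,h))
\xleftarrow{\ \beta\ }C(I,\Gamma(g,h)),
\]
with $\alpha$ and $\beta$ the obvious ones. (If $J_h=P$, all four terms are zero.)
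By Proposition~\ref{theta}, it suffices to show that $\alpha$ and $\beta$ are
quasi-isomorphisms.

The map $\alpha$ is injective with cokernel $C(I_g,\Gamma')$, where each
$\kw\in\Gamma'$ has $w_v>t_v\geq0$ for some $v\in g$. The generators of $I_g$ do not
involve the variables in $g$. By flat base change, $K(I_g)$ is homotopy equivalent to
a graded free complex whose generators have degree zero in these variables. Hence
$C(I_g,\Gamma')$ is acyclic.

The map $P/I\to P/I_g$ becomes an isomorphism when the variables in $g$ are inverted,
so $K(I)\to K(I_g)$ becomes a homotopy equivalence. As $g\subseteq h$, these variables
act bijectively on $M_{\Gamma(g,h)}$. This settles $\beta$.
\end{proof}

\begin{lemma}\label{aug}
The map $\int C(I,\Gamma(g,h))\to C(I,\Gamma_\kc)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It is enough to check this in the $s$-direction for fixed $r$. There both sides split
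into summands indexed by the bad connected $r$-flags. Consider a flag of degree
$\kw$, and put
\begin{gather*}
G:=\{v\mid w_v>t_v\},\qquad H:=\{v\mid w_v+c_v<0\},\\
\Delta:=\{g\supseteq G\mid(\kw+\kc)^+\notin J_g\},\qquad
\wt\Delta:=\{g\in\Delta\mid g\not\supseteq H\}.
\end{gather*}
Its summand on the left is the relative chain complex of the pair of posets
$(\Delta,\wt\Delta)$. For $v\in G$ we have $w_v+c_v\geq d_v$ by \eqref{t}. Hence
$G\cap H=\emptyset$, and $(\kw+\kc)^+$ lies in $J_G$ if and only if it lies in $J$.

If $(\kw+\kc)^+\in J$, then $\Delta$ is empty. Otherwise $G$ is the smallest element
of $\Delta$. If $H\neq\emptyset$, it is also the smallest element of $\wt\Delta$,
whereas $\wt\Delta$ is empty if $H=\emptyset$. So the summand is a resolution of $\Z$
for $\kw\in\Gamma_\kc$ and is acyclic for all other $\kw$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any commutative ring, let $I\subseteq J\neq P$ be monomial ideals, and let
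$\kc\in\Z^n$. If $W$ satisfies \eqref{t}, then
\[
T^i_\kc(I,J)\;\simeq\;
H^{i-1}\big(|\cN_\kc|/\Sigma_W,\;|\wt\cN_\kc|/\Sigma_W;\;k\big)
\qquad\text{for all }i\geq1 .
\]
For $J=I$ this describes $\Hom(I,A)_\kc$ and all $T^i_{A,\kc}$ with $i\geq2$.
Multiplication by a monomial $\kx^{\mathbf u}$ is induced by the inclusion
$(\cN_{\kc+\mathbf u},\wt\cN_{\kc+\mathbf u})\subseteq(\cN_\kc,\wt\cN_\kc)$, both
pairs being formed with the same $W$.
\end{theorem}

\begin{proof}
A chain $(g_0,\pi_0)\leq\dots\leq(g_r,\pi_r)$ lies in $\cN_\kc$ if and only if $\pi_0$
is bad for $I_{g_0}$ and $\deg\pi_r\in D_{g_r}$. It fails to lie in $\wt\cN_\kc$ if and
only if, moreover, $\pi_r$ has a block of degree $\geq\kb\setminus g_r$. So the relative
chains of the pair of orbit spaces form the diagonal of the bisimplicial group defining
$\int R(g,h)$. By the Eilenberg-Zilber theorem and Lemmas~\ref{zigzag} and~\ref{aug},
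they are quasi-isomorphic to $C(I,\Gamma_\kc)$. These are complexes of free abelian
groups, so we may apply $\Hom_\Z(-,k)$ and use \eqref{dual}.

Passing from $\kc+\mathbf u$ to $\kc$ enlarges $\kb$ and the sets $D_h$. All maps in the
two lemmas commute with the resulting inclusions and obvious maps. Finally, the obvious
map $C(I,\Gamma_{\kc+\mathbf u})\to C(I,\Gamma_\kc)$ is dual to multiplication by
$\kx^{\mathbf u}$.
\end{proof}

\begin{remark}
In particular, each degree $\kc$ occurs in only finitely many $T^i$. Outside the
square-free case the group matters already for $i=1$. Take $I=J=(x^2,xy)$ and
$\kc=(-1,0)$, and let $W$ consist of two points of colour $x$. Then $\wt\cN_\kc$ is
empty, and $\cN_\kc$ consists of three incomparable elements in two orbits. The orbits
correspond to the homomorphisms $x^2\mapsto x$ and $xy\mapsto y$.
\end{remark}

\section{The square-free case and reduction to $a=\emptyset$}\label{sqfree}

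Let $Z\subseteq X$ be simplicial complexes on $[n]$. We write
$T^i(X,Z):=T^i(I_X,I_Z)$ and $T^i(X):=T^i(X,X)$, so that $T^1(X)$ stands for
$\Hom(I_X,A)$. Let $W$ be a coloured set of degree $\kb$, and put
\begin{align*}
\cU_\kc&:=\{(f,\pi)\in Z\times\Pi(W)\mid a\subseteq f,\text{ and }
f\cup\col(B)\notin X\text{ for some }B\in\pi\},\\
\wt\cU_\kc&:=\{(f,\pi)\in\cU_\kc\mid
\pi\text{ separates two points with colours outside }f\}.
\end{align*}

\begin{theorem}\label{SR}
For every commutative ring $k$, all $\kc\in\Z^n$ and all $i\geq1$,
\[
T^i_\kc(X,Z)\;\simeq\;
H^{i-1}\big(|\cU_\kc|/\Sigma_W,\;|\wt\cU_\kc|/\Sigma_W;\;k\big).
\]
\end{theorem}

\begin{proof}
Since $d_v\leq1$, the choice $\kt=\kb$ satisfies \eqref{t}. Then $(\deg\pi+\kc)^+=\ka$
for all $\pi$. So the conditions defining $\cN_\kc$ say that $g\cup a\in Z$ and that
$g\cup\col(B)\notin X$ for some block $B$. Hence $(g,\pi)\mapsto(g\cup a,\hat\pi)$ is an
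equivariant monotone retraction of $\cN_\kc$ onto $\cU_\kc$, and it is
$\geq\mathrm{id}$. It preserves $\wt\cN_\kc$, because
$\kb\setminus(g\cup a)=\kb\setminus g$ and the new singletons are not big by
Lemma~\ref{big}. Finally, $\wt\cN_\kc\cap\cU_\kc=\wt\cU_\kc$.
\end{proof}

\begin{remark}
Let $Z=X$ and $a=\emptyset$. Replacing $\pi$ by $\{W\}$ retracts $\cU_\kc$ onto the set
$U_b=\{f\in X\mid f\cup b\notin X\}$ of \cite{AC}. If $|\kb|=1$, then $\wt\cU_\kc$ is
empty, and if $|\kb|=\#b=2$, then it is their set $\wt N_{\emptyset-b}$. In general,
the partitions provide the room for higher cohomology that $X$ itself lacks.
\end{remark}

\noindent{\bf Example \ref{run}.2} (continued)
Consider $X_0$ and $\kc=(-1,-1,-1)$. Then $\cU_\kc$ is contractible. The poset
$\wt\cU_\kc$ has two elements with $f=\emptyset$ and three for each vertex $f$. They
form a path from $(y,\,x|yz)$ to $(z,\,x|yz)$, so all $T^i_\kc(X_0)$ vanish. If we
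remove the edge $yz$ from $X_0$, the new element $(\emptyset,\,x|yz)$ closes the path
to a circle. Thus $T^3_\kc=k$ for the three coordinate axes.
\medskip

The first assertion of the next statement is \cite[Proposition~11]{AC} for $i\leq2$ and
\cite[Theorem~1.2]{IMP} in characteristic zero.

\begin{corollary}\label{link}
Over any ring, $T^i_\kc(X)=0$ unless $a\in X$, and then
$T^i_\kc(X)\simeq T^i_{-\kb}(\link(a,X))$. For $i\geq2$, this module vanishes unless
$i\leq|\kb|+\dim\link(a,X)$.
\end{corollary}

\begin{proof}
If $a\notin X$, then $\cU_\kc$ is empty. Otherwise $f\mapsto f\setminus a$ identifies the
two pairs of posets. We may assume $\kb\neq0$. Let $\pi^0$ be the partition into
singletons. If $(a,\pi^0)\in\cU_\kc$, then it is the smallest element of $\cU_\kc$, and
also of $\wt\cU_\kc$ unless that is empty. If not, the order complex of $\cU_\kc$ has
dimension at most $\dim\link(a,X)+|\kb|-1$.
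\end{proof}

The following construction shifts cohomology upwards. For a face $h\in X$, let $\bar h$
be the full simplex on $h$. For a complex $Y$ on new vertices, set
$X_Y:=X\cup(\bar h*Y)$, where $*$ denotes the join.

\begin{lemma}\label{glue}
Let $Y$ be a simplicial sphere of dimension $l\geq0$, and let $o$ be one of its vertices.
If $\kb$ is supported on the vertices of $X$, with $|\kb|\geq2$ and $b\not\subseteq h$,
then
\[
T^i_{-\kb}(X_Y)\;\simeq\;T^i_{-\kb}(X_o)\oplus T^{i-l-1}_{-\kb}(X,\bar h).
\]
\end{lemma}

\begin{proof}
For a subcomplex $Z\subseteq X_Y$, let $\cU(Z)$ be the poset and $R(Z)$ the relative chain
complex that Theorem~\ref{SR} attaches to $(X_Y,Z)$. As $X$ and $X_o$ are induced
subcomplexes of $X_Y$, the complexes $R(\bar h)$ and $R(X_o)$ compute
$T_{-\kb}(X,\bar h)$ and $T_{-\kb}(X_o)$.

View $Y$ as a poset, and let $Y^+:=Y\setminus\{\emptyset\}$ and
$\cQ:=\bar h\times\Pi(W)$. Since $b\not\subseteq h$, we have
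\[
\cU(\bar h*Y)=\big(\cU(\bar h)\times Y\big)\cup\big(\cQ\times Y^+\big).
\]
Both parts are upward closed, so every chain lies in one of them. The separation
condition involves only the first factor, where it defines a subposet
$\wt\cQ\subseteq\cQ$. Since $|\kb|\geq2$, both $\cQ$ and $\wt\cQ$ have the smallest
element $(\emptyset,\pi^0)$. So the chains in $\cQ\times Y^+$ span an acyclic subcomplex
of $R(\bar h*Y)$. The quotient is the tensor product of $R(\bar h)$ with the relative
chains of the posets $(Y,Y^+)$, that is, of an $(l+1)$-ball modulo its boundary. Hence
$R(\bar h*Y)\simeq R(\bar h)[l+1]$.

The same argument shows that $R(\bar h*o)$ is acyclic. It remains to note that $R(X_Y)$ is
the sum of $R(X_o)$ and $R(\bar h*Y)$, with intersection $R(\bar h*o)$.
\end{proof}

\section{The range of degrees}\label{degrees}

In this section $k$ is a field of characteristic $p\geq0$. The function $\nu_p$ from
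\eqref{nu} is non-decreasing, with $\nu_p(1)=1$ and $\nu_p(2)=3$.

For a simplicial vector space $E$, let $k\oplus E$ be the trivial square-zero extension
and $\cL(E):=L_{(k\oplus E)/k}\otimes k$ its cotangent fibre. It is the sum of its
homogeneous parts $\cL_j(E)$ of weight $j\geq1$ in $E$. We quote its homology from
\cite[Theorem~8.14]{AB}, in the form stated dually in \cite[Section~1.2]{BM}.

\begin{theorem}[Goerss, Arone-Brantner]\label{ABthm}
Let $H_*(E)$ have a finite basis of ``letters'' of degrees $\ell_1,\ell_2,\ldots\geq1$.
For a Lyndon word $\omega$ using the letters $n_1,n_2,\dots$ times, put
$\delta:=\sum_sn_s(\ell_s+1)-1$. Let $\epsilon:=1$ if $p\neq2$ and $\delta$ is even, and
$\epsilon:=0$ otherwise. Then $H_*\cL(E)$ has a basis indexed by the tuples
$(i_1,\dots,i_e,\eta,\omega)$ with $e\geq0$, $\eta\in\{0,\epsilon\}$, all
$i_s\equiv0,1\bmod2(p-1)$, and
\[
1<i_s<p\,i_{s+1}\ \ (s<e),\qquad 1<i_e\leq(p-1)(1+\eta)\delta+\epsilon .
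\]
For $p=0$ only $e=0$ is allowed. Such a tuple has homological degree
$(1+\eta)\delta+\eta+i_1+\dots+i_e+e$ and multi-weight $p^e(1+\eta)(n_1,n_2,\dots)$.
\end{theorem}

\begin{lemma}\label{conn}
{\rm(i)} For $E$ as above, $H_i\cL_j(E)=0$ if $i<\nu_p(j)$.\\
{\rm(ii)} If two of the letters have degree $1$, then for each $m\geq1$ there are
$j\geq m$ and a non-zero class in $H_{\nu_p(m)}\cL_j(E)$ whose multi-weight involves only
these two letters.
\end{lemma}

\begin{proof}
(i) Let $j':=(1+\eta)\sum n_s$, so that $j=p^ej'$. We have $(1+\eta)\delta+\eta\geq2j'-1$
and $i_s\geq2p-2$. So the degree is at least $2j'-1+(2p-1)e$.

(ii) For $p>0$ let $e$ attain the minimum in \eqref{nu}, and for $p=0$ let $e=0$. Put
$j':=\lceil m/p^e\rceil$. If $e\geq1$, then $j'\geq2$, since otherwise $e-1$ would give a
smaller value. Take a Lyndon word of length $j'$ in the two letters, so that
$\delta=2j'-1$, together with $\eta=0$ and $i_1=\dots=i_e=2p-2$.
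\end{proof}

Let $F$ be the minimal complex of graded free $A$-modules representing $L_{A/P}$. Thus
$F_i\otimes k=H_i(L_{A/P}\otimes k)$, and $T^i(I,J)=H^i\Hom(F,P/J)$.

\begin{lemma}\label{min}
Assume that the minimal generators of $I$ have degree at most $d$ in $x_v$. If $F_i$ has
a generator of degree $\kw$, then $w_v\leq jd$ for some $j$ with $\nu_p(j)\leq i$. If they
all have degree exactly $d>0$ in $x_v$, then $F\otimes k\simeq H_*\cL(E)$ as multigraded
spaces, where $H_*(E)=\Tor^P_{>0}(A,k)$.
\end{lemma}

\begin{proof}
Take a free simplicial resolution of $A$ over $P$ with variables of non-zero degrees in
$\N^n$, and tensor it with $k$ over $P$. We obtain an augmented simplicial algebra with
cotangent fibre $L_{A/P}\otimes k$. Its augmentation ideal $E$ has homology
$\Tor^P_{>0}(A,k)$. The cotangent fibre is also computed by the bar construction
$q\mapsto\mathsf S^{\circ q}(E)$, where $\mathsf S=\bigoplus_{j\geq1}\Sym^j$. Filter it by
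the number of factors from $E$. Only the multiplication of $E$ changes this number, and
it lowers it. So the associated graded complex is $\bigoplus_j\cL_j(E)$. The filtration is
finite in each multidegree.

By the Taylor resolution, $H_*(E)$ has degree at most $d$ in $x_v$, hence $H_*\cL_j(E)$
has degree at most $jd$. Now Lemma~\ref{conn}(i) gives the first claim. In the second
case these degrees are exactly $d$ and $jd$, so the spectral sequence of the filtration
degenerates.
\end{proof}

A non-zero map $F_i\to P/J$ of degree $\kc$ with $c_v=-m<0$ requires a generator with
$w_v\geq m$. So, in the situation of the lemma,
\begin{equation}\label{nocochain}
\Hom(F_i,P/J)_\kc=0\qquad\text{for }i<\nu_p(\lceil m/d\rceil).
\end{equation}

\noindent{\bf Example \ref{run}.3} (continued)
For $I=(x^dy,x^dz)$, the letters are $x^dy$ and $x^dz$ in degree $1$ and $x^dyz$ in
degree $2$. So the degree of every generator of $F$ satisfies $w_x\leq d(w_y+w_z)$. Let
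$m\geq1$ and $i_0:=\nu_p(\lceil m/d\rceil)$. Lemmas~\ref{conn}(ii) and~\ref{min} provide a
generator $\xi$ of $F_{i_0}$ of a degree $\kw$ with $w_x=dj\geq m$ and $w_y+w_z=j$. Set
$\kb:=(m,w_y,w_z)$. Define $\varphi\in\Hom(F_{i_0},A)_{-\kb}$ by $\varphi(\xi)=x^{dj-m}$
and by zero on the other generators.

If $\xi$ occurs in the boundary of a generator of degree $\kw'$, then $\kw'>\kw$ by
minimality. The inequality above forces $\kw'-\kw$ to involve $y$ or $z$. Hence the
coboundary of $\varphi$ takes values in $x^{dj-m}(y,z)$. By \eqref{nocochain}, there are
no non-zero cochains of degree $-\kb$ on $F_{i_0-1}$. We conclude that
\begin{equation}\label{nonzero}
T^{i_0}_{-\kb}\big(I,(y,z)\big)\neq0,\qquad\text{and}\qquad
T^{i_0}_{-\kb}(X_0)\neq0\ \text{ if }d=1,\ j>m .
\end{equation}

\begin{theorem}\label{range}
Let $k$ be a field of characteristic $p\geq0$.\\
{\rm(i)} Let $m,d\geq1$, and consider the monomial ideals $I$ whose minimal generators have
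degree at most $d$ in $x_v$. The least $i$ such that $T^i_\kc(I,I)\neq0$ for some such $I$
and some $\kc$ with $c_v=-m$ is $\nu_p(\lceil m/d\rceil)$.\\
{\rm(ii)} Let $m\geq2$. There are a simplicial complex $X$ and a degree $\kc$ with
$c_v=-m$ and $T^i_\kc(X)\neq0$ if and only if
\[
i\;\geq\;\min\{\nu_p(m)+1,\;\nu_p(m+1)\}.
\]
\end{theorem}

\begin{proof}
{\em Step 1. Proof of {\rm(i)}.}
The vanishing is \eqref{nocochain}. For sharpness, take $A$, $\kb$ and $i_0$ from
Example~\ref{run}.3, with $x_v=x$, and let $A':=A[u]/(uy,uz,u^2)=P[u]/I'$. Then $A'/uA'=A$,
and $uA'$ is a shifted copy of $k[x]$. Since $P\to A$ is a retract of $P[u]\to A'$,
\eqref{nonzero} shows that $\Ext^{i_0}(L_{A'/P[u]},uA')$ is non-zero in degree
$\kc=\deg u-\kb$. This piece injects into $T^{i_0}_\kc(I',I')$, because
$T^{i_0-1}_\kc(I',I'+(u))=0$ by \eqref{nocochain}.

{\em Step 2. The condition in {\rm(ii)} is necessary.}
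By (i), we only have to exclude the case $i=\nu_p(m)<\nu_p(m+1)$. Here $i\geq3$. Suppose
that $\varphi:F_i\to A$ is a non-zero cocycle of degree $\kc$. By Lemma~\ref{min}, the
generators of $F_i$ have $w_v\leq m$. So some value of $\varphi$ is a non-zero multiple of
a monomial not involving $x_v$. Let $\sigma$ be maximal among the faces that contain the
support of this monomial and do not contain $v$. Write $\kx^\sigma$ for the product of its
variables.

All the cocycles $(\kx^\sigma)^N\varphi$ are non-zero. By \eqref{nocochain} for $F_{i-1}$,
none of them is a coboundary. Hence $T^i_A$ stays non-zero after inverting $\kx^\sigma$.
But $\link(\sigma,X)$ has no vertex other than possibly $v$, so this localization of $A$
is smooth over $k$. This is a contradiction.

{\em Step 3. The condition in {\rm(ii)} is sufficient.}
Use Example~\ref{run}.3 with $d=1$. If $\nu_p(m+1)=\nu_p(m)$, then Lemma~\ref{conn}(ii)
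for $m+1$ allows us to choose $j>m$, and \eqref{nonzero} settles $i=\nu_p(m)$. In any case,
\eqref{nonzero} gives $T^{\nu_p(m)}_{-\kb}(X_0,\bar h)\neq0$ for $h=\{x\}$.
Lemma~\ref{glue} then provides an example for $i=\nu_p(m)+l+1$ for each $l\geq0$.
\end{proof}

The first values of the threshold in (ii) are as follows.
\[
\begin{array}{c|cccccccc}
m&2&3&4&5&6&7&8&9\\\hline
p=0&4&6&8&10&12&14&16&18\\
p=2&4&6&7&8&9&9&10&11\\
p=3&4&6&8&8&9&10&10&11
\end{array}
\]
For $i\geq2$, the largest possible entry of $\kb$ is $\lfloor i/2\rfloor$ if $p=0$, and it
has the order of magnitude $p^{\,i/(2p-1)}$ if $p>0$. In particular, the linear bounds of
\cite{IMP} do not extend to any positive characteristic.

\begin{corollary}\label{T3}
Over every commutative ring, $T^i_\kc(X)$ vanishes for $i\leq3$ unless
$\kb\in\{0,1\}^n$. For $i=4$ this fails over every field.
\end{corollary}

\begin{proof}
For all $p$, the threshold is $4$ if $m=2$, and it does not decrease with $m$. So if
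$\kb\notin\{0,1\}^n$, the finite pair of Theorem~\ref{SR} has no homology in degrees
$\leq2$ over any field, and hence none over $\Z$.
\end{proof}

\section{Examples}\label{ex}

Hochster's formulae express the Betti numbers and the local cohomology of a
Stanley-Reisner ring through the cohomology of finitely many finite complexes. The modules
$T^i_\kc$ over $\Z$ cannot be direct sums of groups from such a finite list.
\medskip

\noindent{\bf Example \ref{run}.4} (finished)
Let $p$ be a prime and $m=2p^2-1$. Then $\nu_p(m)=\nu_p(m+1)=4p+1<\nu_0(m)$. Take $\kb$
from Example~\ref{run}.3 with $d=1$ and $j>m$. The module $T^{4p+1}_{-\kb}(X_0)$ is
non-zero over $\F_p$ and zero over $\Q$, while $T^{4p}_{-\kb}(X_0)$ is zero over $\F_p$.
By Theorem~\ref{SR} and universal coefficients, {\em the module $T^{4p+2}$ of
$\Z[x,y,z]/(xy,xz)$ has $p$-torsion, for every prime $p$}.
\medskip

Now let $k=\C$. For a vertex $t$ of $X$, consider
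\[
\Psi(X,Z):=\sum_{i\geq1}\ \sum_{\kb\in\N^n,\ b_t=1}\dim T^i_{-\kb}(X,Z)\;q^i\,\kx^\kb .
\]
For $Z=\{\emptyset\}$ the coefficients are deviations of $A$. Up to a shift and an initial
term, the series is then the logarithmic derivative at $x_t=0$ of the multigraded
Poincar\'e series of $A$. So it is rational by \cite{Ba}, and \cite{Be} yields a closed
formula for it.

\begin{example}\label{catalan}
We show that {\em $\Psi(X,X)$ is irrational for some $X$ with at most eleven vertices}.
We will use initial forms. Let $\lambda$ be an integral linear form which is non-negative
on the exponents of a rational power series. Then the terms with $\lambda=0$ again form a
rational series, since initial forms are multiplicative.

Take a hexagon with consecutive vertices $y_1,u_1,y_2,u_2,y_3,u_3$. For each face $\sigma$,
including $\emptyset$, let $m_\sigma$ be the product of the vertices outside $\sigma$. Let
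$\mathfrak h$ be the ideal generated by the $m_\sigma$. It has a free resolution $G$ with
basis elements $e_\sigma$ of multidegree $m_\sigma$ and homological degree $2-\#\sigma$,
where $\partial e_\sigma=\sum\pm v\,e_{\sigma\cup v}$. Indeed, each non-zero graded piece of
$G$ is the augmented cochain complex of a link in the hexagon, which is a sphere. With three
more variables, define $X_1$ by
\[
I=I_{X_1}:=z\cdot(t,\,s\,\mathfrak h).
\]
The set $h:=\{y_1,y_2,y_3\}$ is a face. Put $S:=k[y_1,y_2,y_3]$.

The Taylor resolution of $A$ is a commutative differential graded algebra. Tensoring it
with $S$ over $P$ gives $S\oplus E$, where $E$ has degree one in $z$, and so $E^2=0$. In
characteristic zero the cotangent complex is computed by the Harrison complex, see
\cite{Qu,SS}. Therefore $T^i(X_1,\bar h)$ is the cohomology in degree $i+1$ of the free
graded Lie algebra over $S$ on the shifted dual $E^*[-1]$. Writing $\bar G$ for $G$ with
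the $u_i$ set to zero, we have
\[
E[-1]\;\simeq\;I\otimes^L_PS\;\simeq\;zt\,S\ \oplus\ zs\,\bar G\ \oplus\ zst\,\bar G[1],
\]
and $\bar G$ splits further according to the degree in the $u_i$.

The forms $b_t+b_s-b_z$ and $3b_s-\sum b_{u_i}$ are non-negative on all these summands. They
both vanish only on $zt\,S$ and on $zs\,G'$, where
$G'=[\,Se_\emptyset\to\bigoplus Se_{y_i}\,]$. In the free Lie algebra on the duals of these
two, the part with $b_t=1$ and $b_s=m$ is a shift of the $m$-th tensor power of
\[
S^3\xrightarrow{\ (y_1,y_2,y_3)\ }S .
\]
It contributes to $T^i$ only for $i\geq3m+1$. By the Euler sequence, its contribution for
$i=3m+1$ is
\[
\bigoplus_{e\geq0}H^0\big(\PP^2,\ \Omega(1)^{\otimes m}(e)\big),
\]
where the $e$-th summand has total degree $e-2m$ in the $y_i$.

The bundle $\Omega(1)^{\otimes m}$ is a sum of bundles $\Sym^{m-2j}(\Omega(1))(-j)$ with
$0\leq2j\leq m$. By the Borel-Weil theorem, the $e$-th twist of such a bundle has sections
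only if $e\geq m-j$. So the $e$-th summand vanishes for $2e<m$. For $m=2e$ it consists of
$\mathrm{SL}_3$-invariants, which have degree $(-e,-e,-e)$, and its dimension is the
multiplicity of $j=e$. This is the Catalan number $\frac1{e+1}\binom{2e}e$.

Take successive initial forms of $\Psi(X_1,\bar h)$ for the two forms above, then for
$i-3b_s-b_t$, and then for $3b_s-2\sum b_{y_i}$. The result is
\[
qzt\,\sum_{e\geq0}\frac1{e+1}\binom{2e}{e}
\big(q^6z^2s^2u_1^2u_2^2u_3^2\,y_1y_2y_3\big)^e ,
\]
which is not rational. Hence neither is $\Psi(X_1,\bar h)$.

Finally, apply Lemma~\ref{glue} to $X_1$ with $Y=S^0$. After setting the new variables to
zero, the series $\Psi(X,X)$ for $X=(X_1)_Y$ and for $X=(X_1)_o$ differ by
$q\,\Psi(X_1,\bar h)$, up to the finitely many terms with $|\kb|=1$. So at least one of the
two is irrational.
\end{example}

\end{document}
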